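\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newcommand{\G}{\mathcal G}
\newcommand{\Hh}{\mathcal H}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Oo}{\mathcal O}
\newcommand{\id}{\mathrm{id}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\title{A degree count for the order problem\\ in two bireversible automaton groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Klimann, Picantin and Savchuk used orbit automata to show that alternating words are nontrivial in
two groups generated by $4$-state bireversible automata. We prove this for both groups at once by
counting the degree of a polynomial. The same method identifies all elements of infinite order, and
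shows that the subsemigroups known to be torsion-free are free.
\end{abstract}

\section*{Introduction}

Groups generated by automata have been a source of unexpected examples since the constructions of
infinite finitely generated torsion groups by Aleshin~\cite{Al} and Grigorchuk~\cite{Gr}. Their word
problem is decidable, but their order problem in general is not~\cite{Gi,BM}. Even for a small
automaton it can be hard to exhibit a single element of infinite order. In Caponi's study of
$4$-state automata over two letters~\cite{Ca}, six groups resisted the standard methods.

Klimann, Picantin and Savchuk~\cite{KPS} settled two of these cases, the groups $\Hh$ and $\G$
defined in Section~\ref{sec:linear}. The four states of each automaton fall into two pairs. The main
result of~\cite{KPS}, its Propositions~3.1 and~3.6, says that a nonempty word whose letters come
alternately from the two pairs is never trivial. The proof for $\Hh$ passes to the dual automaton and
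then to an orbit automaton, a construction introduced for this purpose. It uses Klimann's finiteness
criterion~\cite{Kl}, a Reidemeister--Schreier computation and twenty conjugation identities to show
that the dual group is transitive on the alternating words of each length. The case of $\G$ is then
deduced from that of $\Hh$ through a second orbit automaton.

Two other approaches have appeared since. Savchuk and Sidki~\cite{SS} proved that
$\G\cong(\Z_2^2\wr\Z)\rtimes\Z_2$. They showed that a subgroup of index two acts by affine maps on
the boundary of the tree, by determining the normalizer of the spherically homogeneous automorphisms
and checking that the subgroup lies in it. Caprace and Vast~\cite{CV} recently treated both groups
through the lattice in a product of two trees attached to a bireversible automaton. In their
criterion, a suitable quotient of the lattice yields a non-periodic flat, and hence elements of
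infinite order. They also study automata given by linear maps over finite fields, and relate one of
these to the automaton generating~$\G$.

In this paper we give a direct proof. After renaming the states, the two automata are given by the
same rule up to one constant. This rule shows that the states act on $\F_2[[t]]$ by affine maps with
only two different linear parts. Both linear parts preserve the polynomials in $u=t/(1+t^2)$, and
applying them alternately raises the degree by one at each step. This is the whole argument. It uses
no dual or orbit automaton, no quotient group and no result from the literature. Unlike the general
tools of~\cite{KPS,CV}, it depends on the particular form of the two automata.

The closest earlier work is~\cite{SS}, to which the affine point of view on $\G$ is due. Describing
automata by power series is a standard technique~\cite{GNS,SiSt,SkSt}. The degree count is the
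classical one for products of elementary matrices over a polynomial ring, as in Nagao's
theorem~\cite{Na}. Our contribution is to read the linear parts of the individual states off the two
automata, and to observe that they suffice.

Section~\ref{sec:prelim} fixes the notation, and Section~\ref{sec:linear} contains the complete proof
of the main result. The last two sections are not needed for that proof. In Section~\ref{sec:appl} we
solve the order problem in both groups, obtain free subsemigroups, and recover the transitivity
statements of~\cite{KPS}. In Section~\ref{sec:orbit} we give a compact proof of the general
theorem~\cite[Theorem~2.2]{KPS} on which the construction of orbit automata rests.

\section{Preliminaries}\label{sec:prelim}

An \emph{invertible automaton} with a finite state set $Q$ over a finite alphabet $X$ assigns to each
$z\in Q$ a permutation $x\mapsto z(x)$ of $X$ and states $z|_x\in Q$ for $x\in X$. We write
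$z\xrightarrow{x|z(x)}z|_x$. The rule
\[z(x\omega)=z(x)\,z|_x(\omega)\]
makes each state act on the tree $X^*$ of finite words, and also on infinite words. These
transformations generate the group of the automaton. The same rule defines the \emph{section} $g|_x$
of any automorphism $g$ of $X^*$, and sections at longer words are obtained by iteration. Sections of
elements of an automaton group belong to that group.

In a product $gh$ of tree automorphisms, $g$ acts first. Linear operators are composed from right to
left, as usual. We write $\langle S\rangle_+$ for the semigroup generated by $S$.

Until Section~\ref{sec:orbit} the alphabet is $X=\F_2$, and $\equiv$ denotes congruence modulo~$2$.
The \emph{wreath recursion} $z=(z|_0,z|_1)$ or $z=(z|_0,z|_1)\sigma$ lists the sections of $z$, and
$\sigma$ is present exactly when $z$ exchanges the two letters. We identify an infinite word
$x_0x_1x_2\ldots$ with the series $\sum x_nt^n$ in $R=\F_2[[t]]$.

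\section{The linear part of the action}\label{sec:linear}

The two groups are given by the following wreath recursions:
\begin{equation}\label{eq:groups}
\begin{array}{lllll}
\Hh:& q=(w,w),& e=(r,r)\sigma,& w=(e,q)\sigma,& r=(q,e)\sigma,\\
\G:& b=(c,c),& a=(d,d)\sigma,& c=(a,b),& d=(b,a).
\end{array}
\end{equation}

\begin{definition}
The states $q,e,b,a$ have \emph{type} $0$, and the states $w,r,c,d$ have type $1$. A word over the
states of one of the two automata is \emph{alternating} if adjacent letters always have different
types.
\end{definition}

Thus the alternating words are those avoiding $q^2,w^2,e^2,r^2,qe,eq,wr,rw$ in the case of $\Hh$, and
those avoiding $a^2,b^2,c^2,d^2,ab,ba,cd,dc$ in the case of $\G$.

\begin{theorem}[{\cite[Propositions 3.1 and 3.6]{KPS}}]\label{thm:main}
In both $\Hh$ and $\G$, every nonempty alternating word represents a nontrivial element. In
particular, the semigroups $\langle er,qr\rangle_+$, $\langle ac,ad,bc,bd\rangle_+$ and
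$\langle ca,da,cb,db\rangle_+$ are torsion-free.
\end{theorem}

Rename the states in each row of~\eqref{eq:groups} as $z_{0,0},z_{0,1},z_{1,0},z_{1,1}$, from left to
right. The state $z_{p,s}$ has type $p$, and we call $s\in\F_2$ its \emph{bit}. Put $\epsilon=1$ for
$\Hh$ and $\epsilon=0$ for $\G$. Then both rows of~\eqref{eq:groups} say that
\begin{equation}\label{eq:rule}
z_{0,s}\xrightarrow{\;x\,|\,x+s\;}z_{1,s},\qquad\qquad
z_{1,s}\xrightarrow{\;x\,|\,x+\epsilon\;}z_{0,\,s+x+1}.
\end{equation}

Let $P_0\xi$ and $P_1\xi$ be the even and the odd part of a series $\xi\in R$. For $p\in\{0,1\}$ put
\[
u=t+t^3+t^5+\cdots,\qquad \tau_p=t^p+t^{p+2}+t^{p+4}+\cdots,\qquad L_p\xi=\xi+u\,P_{1-p}\xi .
\]
The linear operator $L_p$ adds $x_{n-1}+x_{n-3}+\cdots$ to the coefficient $x_n$ when $n\equiv p$,
and leaves the other coefficients unchanged. Such sums always run over nonnegative indices.

\begin{lemma}\label{lem:affine}
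We have $z_{p,s}(\xi)=L_p\xi+s\tau_p+\kappa_p$ for all $\xi\in R$, where $\kappa_p\in R$ depends on
neither $\xi$ nor $s$.
\end{lemma}

\begin{proof}
Feed $x_0x_1\ldots$ to $z_{p,s}$. By~\eqref{eq:rule} the type changes at each step, so $x_n$ is read
by a state of type $0$ exactly when $n\equiv p$. The bit changes only when a state of type $1$ reads a
letter $x_j$, and then $x_j+1$ is added to it. Hence the output letter in position $n$ is
\[
\begin{cases}
x_n+s+(x_{n-1}+1)+(x_{n-3}+1)+\cdots&\text{if }n\equiv p,\\
x_n+\epsilon&\text{if }n\not\equiv p.
\end{cases}
\]
The terms in the $x_j$ give $L_p\xi$, the terms in $s$ give $s\tau_p$, and the rest is constant.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $g$ be an alternating word of length $n\geq1$ whose letters have types $p_1,\dots,p_n$. By
Lemma~\ref{lem:affine},
\[g(\xi)=L_g\xi+g(0),\qquad\text{where}\quad L_g=L_{p_n}\cdots L_{p_1}.\]
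So it is enough to show that $L_g\neq\id$.

The series $u^k$ begins with $t^k$. Hence the powers of $u$ are linearly independent, and a nonzero
polynomial in $u$ has a well-defined degree. All exponents in $u^k$ have the parity of $k$, so
\begin{equation}\label{eq:degree}
L_pu^k=\begin{cases}u^k&\text{if }k\equiv p,\\ u^k+u^{k+1}&\text{if }k\not\equiv p.\end{cases}
\end{equation}
Therefore $L_p$ sends a polynomial in $u$ of degree $k\not\equiv p$ to one of degree $k+1$.

Now start from $u^k$ with $k=1-p_1$, and apply $L_{p_1},\dots,L_{p_n}$ in turn. At each step both the
type and the parity of the degree change, so the degree keeps rising. Thus $L_gu^k$ has degree $k+n$,
and $L_g\neq\id$.

Finally, each element of the three semigroups is represented by a nonempty alternating word of even
length. All its positive powers are alternating too, so it has infinite order.
\end{proof}

\begin{example}
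For the prefixes of $acac\ldots$ in $\G$, and equally for those of $erer\ldots$ in $\Hh$, the proof
follows the sequence
\[
u\ \mapsto\ u+u^2\ \mapsto\ u+u^2+u^3\ \mapsto\ u+u^3+u^4\ \mapsto\ u+u^3+u^4+u^5\ \mapsto\ \cdots.
\]
\end{example}

\section{Further applications}\label{sec:appl}

All statements in this section hold for both groups. For $\G$, the first two can also be extracted
from the structure theorem of~\cite{SS}.

\subsection{Elements of infinite order}

All exponents in $uP_{1-p}\xi$ have parity $p$. Hence $(uP_{1-p})^2=0$ and $L_p^2=\id$. We have just
seen that no nonempty alternating product of $L_0$ and $L_1$ is the identity. So
$D=\langle L_0,L_1\rangle$ is the infinite dihedral group $\Z_2*\Z_2$, and every element $g$ of $\Hh$
or $\G$ acts by $\xi\mapsto L_g\xi+g(0)$ with $L_g\in D$.

\begin{proposition}
Let $g=z_1^{\pm1}\cdots z_n^{\pm1}$, where the $z_i$ are arbitrary states, of types $p_i$. If $n$ is
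even and the integer $p_1-p_2+\cdots+p_{n-1}-p_n$ is nonzero, then $g$ has infinite order. Otherwise
$g^4=1$.
\end{proposition}

\begin{proof}
The group $D$ acts faithfully on $\Z$ by $L_p\colon m\mapsto p-m$. The element
$L_g=L_{p_n}\cdots L_{p_1}$ acts as a reflection when $n$ is odd, and as the translation by
$-(p_1-p_2+\cdots-p_n)$ when $n$ is even. So in the first case of the statement $L_g$ has infinite
order, and so does $g$. In the second case $L_g^2=\id$. Then $g^2$ is a translation of $R$, and
$g^4=1$ because $R$ has characteristic~$2$.
\end{proof}

\subsection{Free subsemigroups}

Francoeur and Mitrofanov~\cite{FM} proved that a semigroup generated by a reversible automaton has a
free subsemigroup of rank two as soon as it has an element of infinite order. In our two cases, free
generators can be named explicitly.

\begin{proposition}
Distinct alternating words represent distinct elements. In particular, the three semigroups of
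Theorem~\ref{thm:main} are free on the given generators.
\end{proposition}

\begin{proof}
Suppose that alternating words $g$ and $h$ represent the same element. Then $L_g=L_h$. Reduced words
in $D$ are unique, so $g$ and $h$ have the same sequence of types $p_1,\dots,p_n$. Let $s_i$ and
$s_i'$ be their bits. Lemma~\ref{lem:affine} gives
\[0=g(0)+h(0)=\sum_{i=1}^n(s_i+s_i')\,L_{p_n}\cdots L_{p_{i+1}}\tau_{p_i}.\]
All exponents in $\tau_pu^k$ have the parity of $p+k$. So the degree count used
after~\eqref{eq:degree} shows that $L_{p_n}\cdots L_{p_{i+1}}\tau_{p_i}=\tau_{p_i}f_i(u)$ for a
polynomial $f_i$ of degree $n-i$. Since $u=t/(1+t)^2$ and $\tau_p=t^p/(1+t)^2$, this is a rational
function with a pole of order exactly $2(n-i+1)$ at $t=1$. These orders are distinct, so the $n$
functions are linearly independent. Hence $s_i=s_i'$ for all $i$.
\end{proof}

\subsection{The dual action}

A letter $x$ transforms a word $g$ over the states into a word $g|_x$ of the same length, by the rule
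$(zg)|_x=z|_x\,g|_{z(x)}$. The two maps $g\mapsto g|_x$ are the generators of the \emph{dual group}.
The following statement is~\cite[Lemmas~3.4 and~3.9]{KPS}, where it is the main step towards
Theorem~\ref{thm:main}.

\begin{proposition}
For each $n\geq1$, the $2^{n+1}$ alternating words of length $n$ form one orbit of the dual group.
\end{proposition}

\begin{proof}
Encode an alternating word with first type $p$ and bits $s_0,\dots,s_{n-1}$ as $(p,S)$, where
$S=\sum s_it^i\in R/t^nR$. Pass a letter $x$ through this word using~\eqref{eq:rule}. Every type
changes, and the states of type $0$ keep their bits. The states of type $1$ are in the positions
$i\equiv1-p$. Such a state receives the letter $x+s_{i-1}+s_{i-3}+\cdots$, up to a constant, and adds
the received letter plus $1$ to its bit. Thus
\[(p,S)|_x=(1-p,\ L_{1-p}S+x\tau_{1-p}+\lambda_p),\]
where $\lambda_p$ depends on neither $S$ nor $x$. Hence the dual group permutes the alternating words
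of length $n$, and each of its orbits on them contains a word with $p=0$.

Put $M=L_0L_1$. The formula gives $(0,S)|_{0y}=(0,MS+y\tau_0+\lambda)$ for a constant $\lambda$, and
so
\[
(0,S)|_{0y_10y_2\ldots0y_n}=\Bigl(0,\ S'+\sum_{j=1}^ny_jM^{n-j}\tau_0\Bigr),
\]
where $S'$ does not depend on the $y_j$. It remains to show that
$\tau_0,M\tau_0,\dots,M^{n-1}\tau_0$ span $R/t^nR$. We have
\[(M-\id)\xi=uP_0\xi+uP_1\xi+uP_1(uP_0\xi)=u\xi+u^2P_0\xi,\]
so $M-\id$ raises the lowest exponent of a nonzero series by exactly one. The span therefore contains
$(M-\id)^k\tau_0=t^k+\cdots$ for $0\leq k<n$, and these elements form a basis of $R/t^nR$.
\end{proof}

These orbits have sizes $4,8,16,\ldots$, so they form the path labeled $42^\infty$ in the orbit tree
of the dual group~\cite[Corollaries~3.5 and~3.10]{KPS}.

\section{Orbit automata}\label{sec:orbit}

We end with the general construction of~\cite{KPS}. The argument below is in substance the original
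one. A recursive choice of coordinates removes the passage to a quotient group and the distinction
between two cases.

Let $G$ be generated by an invertible automaton with state set $Q$ over any finite ordered alphabet
$X$. Suppose that $G$ is transitive on $X^m$ but not on $X^{m+1}$, where $m\geq0$, and let $\Oo$ be an
orbit in $X^{m+1}$. Let $T_\Oo$ be the tree of words all of whose subwords of length $m+1$ lie in
$\Oo$. This tree is $G$-invariant, because each subword of $g(\omega)$ is the image of the
corresponding subword of $\omega$ under a section of $g$.

By transitivity, every $v\in X^m$ has the same number $k=|\Oo|/|X|^m$ of one-letter extensions in
$\Oo$. Number them in increasing order by $Y=\{1,\dots,k\}$. Define words $[v,\omega]$ for
$\omega\in Y^*$ by
\[[v,\varnothing]=v,\qquad [v,i\omega]=x\,[v',\omega],\]
where $\varnothing$ is the empty word and $xv'$, with $x\in X$ and $v'\in X^m$, is the $i$-th
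extension of $v$. In other words, $[v,\omega]$ is reached from $v$ by descending in $T_\Oo$, with the
letters of $\omega$ saying which child to take. So $\omega\mapsto[v,\omega]$ is an isomorphism from
$Y^*$ onto the subtree of $T_\Oo$ below $v$, and the equation
\begin{equation}\label{eq:coord}
g([v,\omega])=[\,g(v),\,g_v(\omega)\,]
\end{equation}
defines an automorphism $g_v$ of $Y^*$ for each $g\in G$. It is denoted by $(\overline{g|_v})_v$
in~\cite{KPS}. The \emph{orbit group} $G_\Oo$ is the group generated by all the $g_v$.

\begin{theorem}[{\cite[Theorem 2.2]{KPS}}]
The group $G_\Oo$ is generated by an automaton over $Y$ with states $z_v$, for $z\in Q$ and
$v\in X^m$. Its transitions are
\[z_v\xrightarrow{\;i\,|\,j\;}(z|_x)_{v'},\qquad\text{where}\quad [v,i]=xv'\quad\text{and}\quad
z([v,i])=[z(v),j].\]
\end{theorem}

\begin{proof}
Equation~\eqref{eq:coord} gives $(gh)_v=g_v\,h_{g(v)}$ and $(g^{-1})_{g(v)}=(g_v)^{-1}$, so the $z_v$
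generate $G_\Oo$. The $j$-th extension of $z(v)$ is $z(xv')=z(x)\,z|_x(v')$. Hence, for all
$\omega\in Y^*$,
\[
z([v,i\omega])=z(x\,[v',\omega])=z(x)\,[\,z|_x(v'),\,(z|_x)_{v'}(\omega)\,]
=[\,z(v),\,j\,(z|_x)_{v'}(\omega)\,].
\]
By~\eqref{eq:coord} this says that $z_v(i\omega)=j\,(z|_x)_{v'}(\omega)$.
\end{proof}

\end{document}
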